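\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\fb}{\overline{\mathbb F}_q}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ave}[1]{\left\langle#1\right\rangle}

\begin{document}

\title[Zeros of class group L-functions]
{Statistics of the zeros of class group L-functions of curves of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

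\begin{abstract}
The characters of the divisor class group of a curve over a finite field
give a family of L-functions whose zeros lie on a circle. We prove that,
along any sequence of curves whose genus tends to infinity, the number of
zeros in an arc has Gaussian fluctuations on all scales above the mean
spacing. We also show that the correlations of the zeros are those of
random unitary matrices, for test functions with restricted Fourier
support. The constant field may be fixed or may vary, and nothing is assumed
about the gonality or the number of points. The main new ingredient is a
bound, uniform in the curve and in the field, for the number of rational
functions whose degree is at most a small multiple of the genus.
\end{abstract}

\maketitle

\section{Introduction}

Take a finite field $\fq$ and a curve $C$ over it (smooth, projective and
geometrically connected), with function field $K$ and genus $g\geq2$. A
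unitary character $\chi$ of the divisor class group $\Pic(C)$ has the
L-function
$$
L(u,\chi)=\prod_P\bigl(1-\chi(P)u^{\deg P}\bigr)^{-1},\qquad |u|<1/q,
$$
where $P$ runs over the primes, that is the closed points, of $C$. Suppose
that $\chi$ is nontrivial on $\Pic^0(C)$, a finite group whose order we
denote by $h$. Then by Weil's theorem \cite{Weil}, \cite[Chapter 9]{Rosen},
$$
L(u,\chi)=\det(I-u\sqrt q\,\Theta_\chi),\qquad
\Theta_\chi\in U(N),\quad N=2g-2 .
$$
We write $e(\theta_{j,\chi})$, $1\le j\le N$, for the eigenvalues of
$\Theta_\chi$, where $e(\theta)=e^{2\pi i\theta}$.

We are interested in these angles when $\chi$ is random and $C$ is an
arbitrary curve of large genus. Let $\X$ be the set of all characters which
are nontrivial on $\Pic^0(C)$. It is a union of $h-1$ circles, and we give
it normalized Haar measure. One may also choose a divisor $D_1$ of degree
one and use the finite set $\X(D_1)$ of those $\chi\in\X$ with
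$\chi(D_1)=1$, with the uniform measure. Let $g_0$ be the least genus of a
subfield of index two in $K$ containing $\fq$, with $g_0=\infty$ if there is
none. By an \emph{admissible family} we mean either
\begin{itemize}
\item the family $\X$, for any curve $C$; or
\item the family $\X(D_1)$, for any $D_1$, provided $g_0\geq(\log g)^2$.
\end{itemize}
Some restriction is needed if the second family is to behave like $U(N)$.
Indeed, if $C$ is hyperelliptic and $D_1$ is a Weierstrass point, then every
$L(u,\chi)$ in it has real coefficients. Averages over the family are
written $\ave{\bullet}$.

For a closed arc $\I\subset\R/\Z$ of length $\beta$, put
$$
N_\I(\chi)=\#\{j:\theta_{j,\chi}\in\I\},\qquad
S_\I(\chi)=N_\I(\chi)-N\beta .
$$
Selberg \cite{Se1,Se2} found that the analogue of $S_\I$ has Gaussian
moments for the Riemann zeta function and for Dirichlet L-functions of large
prime modulus. Over a fixed finite field, such central limit theorems were
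proved by Faifman and Rudnick \cite{FR} for hyperelliptic curves, by Bucur,
David, Feigon, Lal\'in and Sinha \cite{BDFLS} for Artin--Schreier curves,
and by Xiong \cite{Xiong} for abelian covers of a given curve. Local
statistics for Dirichlet characters of $\fq[t]$ are treated in \cite{AMPT}.
In all of these works the base field is fixed, and it is the ramification
that grows.

For class group characters there is no ramification, and the base field
itself has to vary. If one keeps $C$ and enlarges the constant field, then
by a theorem of Katz (see Forey, Fres\'an and Kowalski \cite{FFK}) the
suitably normalized classes $\Theta_\chi$ become equidistributed in $SU(N)$,
or in $USp(N)$ when $C$ is hyperelliptic. The philosophy of Katz and Sarnak
\cite{KS} predicts that random matrix statistics persist when $q$ is fixed
and $g\to\infty$. For number fields, under the Generalized Riemann
Hypothesis, the one-level density of class group L-functions was computed by
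Fouvry and Iwaniec \cite{FI} for imaginary quadratic fields, and by Miller
and Peckner \cite{MP} for CM extensions of a fixed totally real field. Those
fields are quadratic over a fixed field, which makes their principal ideals
accessible. We know of no earlier result of this kind for arbitrary curves
over a fixed $\fq$.

In this paper we prove Selberg's theorem for all curves. Set
\begin{equation}\label{def sigma}
v_n=q^{-n}\sum_{\deg P\mid n}(\deg P)^2,\qquad
\sigma^2=\frac2{\pi^2}\sum_{n=1}^g v_n\frac{\sin^2\pi n\beta}{n^2}.
\end{equation}
Along any sequence of admissible families and of arcs with $\beta\le1/2$ and
$g\beta\to\infty$, we show (Theorem~\ref{main thm}) that
\begin{equation}\label{CLT}
\Prob\Bigl(a<\frac{N_\I-N\beta}{\sigma}<b\Bigr)\longrightarrow
\frac1{\sqrt{2\pi}}\int_a^be^{-x^2/2}\,dx ,
\end{equation}
with convergence of all moments. Here $q$ may be fixed, for instance $q=2$,
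or may vary in any way. The variance takes its random matrix value
$$
\sigma^2\sim\frac1{\pi^2}\log(g\beta)
$$
for every curve when $\beta=O(g^{-1/2})$, and for every arc when the
gonality is bounded. On curves with many rational points it can be as large
as a constant times $g\beta^2$. For the family $\X$ we also prove that
$\log|L(q^{-1/2},\chi)|$ is asymptotically Gaussian
(Theorem~\ref{log thm}), in agreement with the model of Keating and Snaith
\cite{KeS}.

On the scale of the mean spacing the answer is the same for all curves. Let
$\Phi$ be a Schwartz function on $\R^r$ whose Fourier transform is supported
in $|\xi_1|+\dots+|\xi_r|\le\delta/2$, where throughout the paper
$$
\delta=10^{-4}.
$$
Let
$$
W_\Phi=\sum_{j_1,\dots,j_r\text{ distinct}}\ \sum_{m\in\Z^r}
\Phi\bigl(N(\theta_{j_1}+m_1),\dots,N(\theta_{j_r}+m_r)\bigr).
$$
Then for admissible families, as $g\to\infty$ (Theorem~\ref{local thm}),
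\begin{equation}\label{sine}
\ave{W_\Phi}\longrightarrow\int_{\R^r}\Phi(x)
\det\Bigl(\frac{\sin\pi(x_i-x_j)}{\pi(x_i-x_j)}\Bigr)_{i,j\le r}dx .
\end{equation}

To approximate $S_\I$ by a sum over primes we combine the explicit formula
with Beurling--Selberg polynomials, as in \cite{FR}, where this route is
credited to Hughes, Ng and Soundararajan. The sum has to include primes of
degree comparable to $g$. Its moments therefore receive a contribution from
the rational functions of degree up to a constant times $g$, and we need
fewer than about $q^n$ divisors of functions of degree $n$. The Riemann
Hypothesis just misses this: it gives $O(g^2q^n)$ even when both the divisor
of zeros and the divisor of poles are prime. The theorems of Martens
\cite{Martens} and Mumford \cite{Mumford} bound the dimension of the variety
of pencils of degree $n$. However, the corresponding bound for its rational
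points, due to Khuri-Makdisi \cite{KM}, carries a constant exponential in
$g$. We prove (Theorem~\ref{count thm}) that for $n\le\delta g$ the number
of functions of degree $n$, apart from those in at most one subfield of
index two, is
\begin{equation}\label{intro count}
O\bigl(n^{\log_2n}q^{2n/3+1}\bigr)
\end{equation}
with an absolute constant. Trigonal curves show that $2/3$ cannot be
lowered.

The proof of \eqref{intro count} uses a determinant, in the spirit of
Bombieri and Pila \cite{BP}, and compares degrees with ramification as in
Silverman's lower bound for heights \cite{Sil}. This produces multilinear
relations among the values which functions of small degree take on a fibre
of a pencil. We convert the relations into a count by adapting the
linear algebra proof of the Sauer--Shelah lemma \cite{Smo}.

We have not tried to optimize $\delta$. It would be interesting to know
whether a power saving over $q^n$ holds in \eqref{intro count} for all
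$n\le(1-\epsilon)g$. Removing the support condition from \eqref{sine} is out
of reach of our method.

\section{Background on curves and L-functions}

\subsection{Functions and divisors}
Subfields of $K$ are always assumed to contain $\fq$. The degree of a
nonconstant $f\in K$ is $[K:\fq(f)]$. The \emph{length} of a divisor
$Z=\sum z_PP$ is $\|Z\|=\sum|z_P|\deg P$, so that $\|\dv f\|=2\deg f$. We
write $|P|=q^{\deg P}$. Implied constants may depend on the order $r$ of the
moment under discussion and on $\Phi$, but never on $q$, $C$, $D_1$ or $\I$.

We use the following facts, valid for every function field $F$ of genus
$\gamma$ with constant field $\fq$.
\begin{itemize}
\item If $F$ is the compositum of subfields of indices $n_1,n_2$ and genera
$\gamma_1,\gamma_2$, then Castelnuovo's inequality
\cite[Theorem 3.11.3]{Sti} reads
\begin{equation}\label{cast}
\gamma\le n_1\gamma_1+n_2\gamma_2+(n_1-1)(n_2-1).
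\end{equation}
\item There is a prime of degree $s$ whenever \cite[Corollary 5.2.10]{Sti}
\begin{equation}\label{exists prime}
2\gamma+1\le q^{(s-1)/2}(\sqrt q-1).
\end{equation}
\item The class number satisfies \cite{LMD}
\begin{equation}\label{class number}
h_F\geq\frac{q^{\gamma-1}(q-1)^2}{(q+1)(\gamma+1)}
\geq\frac{q^\gamma}{6(\gamma+1)} .
\end{equation}
\item Two different functions of degree at most $n$, viewed as maps to
$\PP^1$, agree at no more than $2n$ geometric points. To see this, pull back
the diagonal of $\PP^1\times\PP^1$.
\end{itemize}
We will also need the elementary estimate
\begin{equation}\label{harmonic}
\sum_{\substack{j_1+\dots+j_s=m\\ j_i\geq1}}\frac1{j_1\cdots j_s}
\ll_s\frac{(\log2m)^{s-1}}m\ll_s1 ,
\end{equation}
which holds because some $j_i$ is at least $m/s$.

\subsection{The explicit formula}
For any character $\chi$ of $\Pic(C)$ and any integer $n\ne0$, put
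\begin{equation}\label{def t}
t_n(\chi)=q^{-|n|/2}\sum_{k\deg P=n}(\deg P)\,\chi(kP),
\end{equation}
the sum being over primes $P$ and integers $k$. On taking logarithms of the
two expressions for $L(u,\chi)$ we find
\begin{equation}\label{explicit}
\tr\Theta_\chi^n=-t_n(\chi),\qquad\chi\in\X .
\end{equation}
For the trivial character one has instead
$$
\sum_{\deg P\mid n}\deg P=\#C(\FF_{q^n})=q^n+O\bigl((g+1)q^{n/2}\bigr).
$$
In particular $\sum_{\deg P\le n/2}\deg P\ll(g+1)q^{n/2}$. It follows that
\begin{equation}\label{vn}
v_n=n+O\bigl(gnq^{-n/2}\bigr).
\end{equation}
It also follows, for curves of any genus $g\geq0$ and for $n\geq1$, that
\begin{equation}\label{PNT}
\sum_{k\deg P=n}\chi(kP)\ll
\begin{cases}(g+1)q^n/n&\text{for all }\chi,\\
(g+1)q^{n/2}&\text{for $\chi$ nontrivial on }\Pic^0 .\end{cases}
\end{equation}

\section{Functions of small degree}

\subsection{Relations along a fibre}
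For $f\in K$ and $p\in C(\fb)$, put $\xi_f(p)=(1,f(p))$, or $\xi_f(p)=(0,1)$
if $p$ is a pole of $f$.

\begin{lem}\label{fibre lem}
Suppose that $K=\fq(x,y)$, where $x$ and $y$ have degree $n$ and
$K/\fq(x)$ is separable. Let $p_1,\dots,p_e\in C(\fb)$ be distinct points at
which $x$ takes the same finite value $c$, and assume $e\geq1+8n^2/g$. Then
the tensors
$$
\xi_f(p_1)\otimes\dots\otimes\xi_f(p_e),\qquad 1\le\deg f\le n,
$$
do not span $(\fb^{\,2})^{\otimes e}$.
\end{lem}

\begin{proof}
We first replace $x$ by a generic pencil. Let $H$ be the least upper bound
of the polar divisors of $x$ and $y$, and let $d=\deg H$. Then
$2\le e\le n\le d\le2n$. Let $k=\fb(\lambda)$ with $\lambda$ an
indeterminate. The function $t=x+\lambda y$ on $C_k$ has polar divisor $H$
and $dt\neq0$, so it is separable of degree $d$. On the surface
$C_k\times C_k$ the equation $t(p)=t(p')$ defines a reduced divisor
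$\Delta+\Gamma$, where $\Delta$ is the diagonal and $\Gamma$ is finite of
degree $d-1$ over each factor. Since $(\Delta+\Gamma)\cdot\Delta=2d$ and
$\Delta^2=2-2g$,
$$
\Gamma\cdot\Delta=2(d+g-1).
$$

The curve $\Gamma$ is irreducible over $k$. This is the classical double
transitivity for line sections of a plane curve, and we recall the argument.
The generic point of a component gives two different $\fb$-embeddings
$p,p'$ of $\fb(x,y)$ into the function field $\Omega$ of that component,
with $x(p)+\lambda y(p)=x(p')+\lambda y(p')$. Necessarily $y(p)\ne y(p')$,
so
$$
\lambda=-\frac{x(p)-x(p')}{y(p)-y(p')} .
$$
Thus $\Omega$, which has transcendence degree two over $\fb$, is generated
by the images of $p$ and $p'$. Hence $\Omega=\fb(C\times C)$, with $\lambda$
given by this formula, and so there is only one component.

Let $Y$ be the regular projective curve over $k$ whose function field is the
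Galois closure of $k(C)/k(t)$. It has $d$ maps
$\pi_1,\dots,\pi_d:Y\to C_k$ over the $t$-line, all of the same degree
$\nu$. For $i\ne j$ the pair $(\pi_i,\pi_j)$ maps $Y$ onto $\Gamma$ with
degree $\nu/(d-1)$. Therefore
\begin{equation}\label{contact}
\deg(\pi_i,\pi_j)^*\Delta=\frac{2\nu(d+g-1)}{d-1}.
\end{equation}

Now put $R=2^e$. Take any nonconstant $f_1,\dots,f_R\in K$ of degree at most
$n$, and let $D$ be the sum of their polar divisors. The determinant
$$
\Psi(z_1,\dots,z_e)=
\det\Bigl(\prod_{i\in J}f_s(z_i)\Bigr)_{1\le s\le R,\ J\subset\{1,\dots,e\}}
$$
is a global section of $\mathcal O(D)^{\boxtimes e}$ on $C^e$. This section
vanishes at a point exactly when the $R$ tensors $\bigotimes_i\xi_{f_s}(z_i)$
are linearly dependent.

Given $i\neq j$, subtract the column $J\cup\{j\}$ from the column
$J\cup\{i\}$, for each of the $R/4$ sets $J$ which avoid $i$ and $j$. The
new columns vanish along $z_i=z_j$. So $\Psi$ vanishes to order at least
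$R/4$ along each of the $\binom e2$ diagonals. These are distinct prime
divisors of a smooth variety, so $\Psi$ vanishes on $R/4$ times their sum.

Pull $\Psi$ back to $Y$ by any $e$ of the maps $\pi_i$. The result is a
section of a line bundle of degree $e\nu\deg D\le e\nu Rn$. If it were
nonzero, then \eqref{contact} would give
$$
\frac R4\binom e2\frac{2\nu(d+g-1)}{d-1}\le e\nu Rn,
\quad\text{that is}\quad
e-1\le\frac{4n(d-1)}{d+g-1}<\frac{8n^2}g .
$$
This contradicts the hypothesis, so all these pullbacks are zero.

It remains to specialize. Consider the points of $C^d$ for which $\Psi$
vanishes at every choice of $e$ of the $d$ coordinates. They form a closed
set, stable under permutations, which is therefore the inverse image of a
closed subset $W$ of the symmetric power $C^{(d)}$. The functions $1,x,y$
are linearly independent because $g>0$, so we have a morphism
$$
\mathbb A^2\to C^{(d)},\qquad
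(\lambda,t)\mapsto\dv(x+\lambda y-t)+H .
$$
We have just shown that it sends the generic point into $W$. Hence it sends
$(0,c)$ into $W$. Since $\dv(x-c)+H\geq p_1+\dots+p_e$, the section $\Psi$
vanishes at $(p_1,\dots,p_e)$. As $f_1,\dots,f_R$ were arbitrary, the lemma
follows.
\end{proof}

\subsection{Fields with two small generators}

\begin{prop}\label{two gen}
Suppose that $K=\fq(x,y)$, where $x$ and $y$ have degree $n\le g/9$. Then
the set $\mathcal S$ of nonconstant functions in $K$ of degree at most $n$
satisfies
$$
\#\mathcal S\le(qg/n)^{27n^2/g}.
$$
\end{prop}

\begin{proof}
The differentials $dx$ and $dy$ cannot both vanish, so we may assume that
$K/\fq(x)$ is separable. Put $E=\lceil8n^2/g\rceil$. By \eqref{cast} we have
$g<n^2$, whence $E\le9n^2/g\le n$. Let $Q=q^s$ be the least power of $q$
with $s\geq3$ and $Q\geq32g/n$. Then $Q\le8q^3g/n$.

We begin by choosing a fibre. The Hurwitz formula gives
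$$
\sum_{c\in\fb}\bigl(n-\#x^{-1}(c)\bigr)\le2g-2+2n\le4g ,
$$
and at least $Q/2$ elements $c$ generate $\FF_Q$ over $\fq$. For one of
these, the fibre $A=x^{-1}(c)\subset C(\fb)$ has at least
$n-8g/Q\geq3n/4$ points. The $s$ conjugates of $A$ over $\fq$ are disjoint
and together contain more than $2n$ points. So each $f\in\mathcal S$ is
determined by its values on $A$.

Introduce a pair of variables $(X_p,Y_p)$ for each $p\in A$. Let
$\mathcal V$ be the space of functions $\mathcal S\to\fb$ obtained by
evaluating, at $(\xi_f(p))_{p\in A}$, polynomials which are homogeneous of
degree $Q$ in each pair. We estimate its dimension in two ways.

First, $\mathcal V$ contains every function on $\mathcal S$. The $Q$-th
power Frobenius map permutes $A$. Let $p_0,\dots,p_{l-1}$ be one of its
orbits, so that $f(p_0)\in\PP^1(\FF_{Q^l})$ and $f(p_i)=f(p_0)^{Q^i}$. If
$0\le j<Q^l$ has digits $j_i$ in base $Q$, then the monomial
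$\prod_iX_{p_i}^{Q-j_i}Y_{p_i}^{j_i}$ takes the value $f(p_0)^j$ when
$f(p_0)$ is finite, and $0$ otherwise. The monomial $\prod_iY_{p_i}^Q$ takes
the value $1$ when $f(p_0)=\infty$. Together these monomials span all
functions of $f(p_0)$. Multiplying over the orbits, we obtain the indicator
function of any given element of $\mathcal S$. Thus
$\dim\mathcal V=\#\mathcal S$.

Second, for each subset $B\subset A$ with $E+1$ elements,
Lemma~\ref{fibre lem} provides a nonzero multilinear form $\Phi_B$ in the
pairs $(X_p,Y_p)$, $p\in B$, which vanishes on $\mathcal S$. Since $\fb$ is
infinite, we may choose $b_p\in\fb$ so that no $\Phi_B$ vanishes at
$((1,b_p))_{p\in B}$. Change coordinates to $X_p$ and $Y'_p=Y_p-b_pX_p$.
Then $\prod_{p\in B}X_p$ appears in $\Phi_B$ with a nonzero coefficient.

Consider a monomial $\prod_{p\in A}X_p^{j_p}(Y'_p)^{Q-j_p}$ in which
$j_p>0$ for all $p\in B$. The relation $\Phi_B=0$ expresses it, as a
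function on $\mathcal S$, in terms of monomials of the same shape with
smaller $\sum j_p$. Hence $\mathcal V$ is spanned by the monomials in which
at most $E$ of the $j_p$ are positive. Consequently
$$
\#\mathcal S\le\sum_{j\le E}\binom njQ^j\le\Bigl(\frac{3nQ}E\Bigr)^E
\le\Bigl(\frac{3q^3g^2}{n^2}\Bigr)^E\le\Bigl(\frac{qg}n\Bigr)^{27n^2/g}.
\qedhere
$$
\end{proof}

\subsection{Subfields}
The next lemma removes the hypothesis on generators. It uses the principal
subfields of \cite{HKN}.

\begin{lem}\label{descent}
Let $\mathcal S\subset K$ be a nonempty set of functions of degree $n$. Then
there are $x,y\in\mathcal S$ such that $\fq(x,y)$ contains at least
$n^{-\log_2n}\#\mathcal S$ elements of $\mathcal S$.
\end{lem}

\begin{proof}
Start with $F=K$, and let $p$ be the characteristic. If
$\mathcal S\cap F\subset F^p$, replace $F$ by $F^p$. Otherwise choose
$x\in\mathcal S\cap F$ with $F/\fq(x)$ separable. There are fewer than $n$
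embeddings $\iota\neq\mathrm{id}$ of $F$ into an algebraic closure over
$\fq(x)$, and each gives a proper subfield
$F_\iota=\{z\in F:\iota z=z\}$. If some $y\in\mathcal S\cap F$ lies in none
of them, then $F=\fq(x,y)$ and we stop. If not, some $F_\iota$ contains at
least a fraction $1/n$ of $\mathcal S\cap F$, and we replace $F$ by
$F_\iota$. Each replacement at least doubles $[K:F]$, which never exceeds
$n$. So there are at most $\log_2n$ replacements.
\end{proof}

By \eqref{cast}, $K$ has at most one subfield of index two whose genus is
less than $(g-1)/4$. If it exists we call it $K_0$, and its genus is then
$g_0$. Otherwise we put $K_0=\fq$.

\begin{thm}\label{count thm}
Let $1\le n\le\delta g$. The number of functions of degree $n$ in $K$ is
$O(n^{\log_2n}q^{n+1})$, and the number of those which are not in $K_0$ is
$O(n^{\log_2n}q^{2n/3+1})$. The implied constants are absolute.
\end{thm}

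\begin{proof}
Apply Lemma~\ref{descent} to either set of functions, assuming it is
nonempty. The field $F=\fq(x,y)$ has some index $l$ and genus $\gamma$. It
suffices to bound the number $M$ of functions of degree $m=n/l$ in $F$.

By \eqref{cast}, $\gamma\le(m-1)^2$. So by \eqref{exists prime}, $F$ has a
prime of degree $2m+1$ if $q\geq3$, and one of degree $2m+5$ if $q=2$. A
function of degree $m$ is determined by its value at this prime. Thus
$$
M\ll q^{2m+1}=q^{2n/l+1}.
$$
This proves the first assertion when $l\geq2$ and the second when $l\geq3$.

In the remaining cases either $F=K$, or $l=2$ and $F\ne K_0$. Then
$\gamma\geq g/8$, so that $\rho=m/\gamma\le8\delta<2^{-10}$.
Proposition~\ref{two gen}, applied to $F$, gives
$$
M\le(q/\rho)^{27\rho m}\le q^{27\rho(1+\log_2(1/\rho))m}\le q^{m/2}.
\qedhere
$$
\end{proof}

\section{Averaging over the family}

If we add to our family the characters which are trivial on $\Pic^0(C)$
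(and on $D_1$, in the case of $\X(D_1)$), we obtain a compact group
$\mathcal G$. The added characters have measure $1/h$ in it. The mean of
$\chi(Z)$ over $\mathcal G$ is $1$ if the divisor $Z$ lies in a certain
group $\Lambda$, and is $0$ otherwise. For $\X$, the group $\Lambda$
consists of the principal divisors. For $\X(D_1)$, it consists of the $Z$
which are linearly equivalent to $(\deg Z)D_1$. In this section we count the
short elements of $\Lambda$.

Let $R_r(n)$ be the number of divisors of functions of degree $n$ which are
supported on at most $r$ primes.

\begin{lem}\label{few primes}
For $1\le n\le\delta g$ we have
$R_r(n)\ll q^{3n/4}+q^{n-g_0/2}n^{-3/2}$.
\end{lem}

\begin{proof}
Each principal divisor comes from $q-1$ functions. So by
Theorem~\ref{count thm} the functions outside $K_0$ contribute
$O(q^{3n/4})$. A function in $K_0$ has degree $m=n/2$ there. If
$m\le\delta g_0$, then the first assertion of Theorem~\ref{count thm},
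applied to $K_0$, again gives $O(q^{3n/4})$.

Suppose then that $g_0<m/\delta$. In $K_0$ the divisor of our function is a
difference of two equivalent effective divisors of degree $m$, each
supported on at most $r$ primes. Let $\psi$ run over the $h_0$ characters of
the divisor class group of $K_0$ which are trivial on a chosen class of
degree one. Put
$$
B(\psi)=\sum_{s\le r}\ \sum_{\substack{j_1+\dots+j_s=m\\ j_i\geq 1}}\
\prod_{i=1}^s\ \sum_{k\deg P=j_i}\psi(kP),
$$
where $P$ now denotes a prime of $K_0$. By orthogonality, the number of
differences in question is at most $h_0^{-1}\sum_\psi|B(\psi)|^2$. From
\eqref{PNT} and \eqref{harmonic},
$$
B(1)\ll(g_0+1)^rq^m\frac{(\log2m)^r}m,\qquad
B(\psi)\ll(g_0+1)^rm^rq^{m/2}\quad(\psi\neq1).
$$
Using \eqref{class number} and $g_0\ll n$, we find that this number is
$$
\ll(g_0+1)^{2r+1}q^{n-g_0}\frac{(\log2n)^{2r}}{n^2}+n^{4r}q^{n/2},
$$
which is within the stated bound.
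\end{proof}

\begin{prop}\label{short}
For an admissible family and $1\le\ell\le\delta g$, the number of
$Z\in\Lambda$ of length $\ell$ which are supported on at most $r$ primes is
$O(q^{\ell/2}\ell^{-3/2})$.
\end{prop}

\begin{proof}
For $\X$ this follows from Lemma~\ref{few primes} with $\ell=2n$.

For $\X(D_1)$, let $M_r$ be the maximum, over all divisor classes, of the
number of divisors in the class which have length at most $\ell$ and are
supported on at most $r$ primes. Clearly $M_0=1$. We count pairs $(Z,Z')$ of
such divisors in a class attaining the maximum.

If the supports of $Z$ and $Z'$ are disjoint, then $Z-Z'$ is principal, has
length at most $2\ell$, is supported on at most $2r$ primes, and determines
the pair up to $4^r$ possibilities. If the supports meet, we choose $Z$,
then a common prime $P$, then the coefficient $z$ of $P$ in $Z'$. The
divisor $Z'-zP$ now lies in a known class and involves at most $r-1$ primes.
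Hence
$$
M_r^2\le4^r\Bigl(1+\sum_{n\le\ell}R_{2r}(n)\Bigr)+2r\ell M_rM_{r-1}.
$$
By induction and Lemma~\ref{few primes},
$$
M_r\ll\ell^r\bigl(q^{3\ell/8}+q^{\ell/2-g_0/4}\bigr).
$$
The elements of $\Lambda$ of length $\ell$ lie in the classes $jD_1$ with
$|j|\le\ell$. Finally, $g_0\geq(\log g)^2$ gives
$q^{-g_0/4}\ll g^{-r-3}\le\ell^{-r-3}$, and the result follows.
\end{proof}

\section{Moments of sums over primes}

From now on the family is admissible, $r\geq1$ is fixed, and $g$ is large in
terms of $r$. Let $\mu_r$ be the number of partitions of $\{1,\dots,r\}$
into pairs. It is the $r$-th moment of the standard Gaussian. For a vector
$\mathbf n=(n_1,\dots,n_r)$ of nonzero integers, put
$|\mathbf n|=\sum|n_i|$ and
$$
G(\mathbf n)=\sum_{\text{pairings}}\ \prod_{\text{pairs }\{i,j\}}
v_{|n_i|}\mathbf 1_{n_i+n_j=0}.
$$
For a finitely supported sequence $(c_n)_{n\neq0}$ with
$c_{-n}=\overline{c_n}$, set
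$$
T_c(\chi)=\sum_{n\ne0}\frac{c_n}{|n|}t_n(\chi),\qquad
V_c=2\sum_{n\geq1}\frac{|c_n|^2v_n}{n^2}.
$$
The function $T_c$ is real valued.

\begin{thm}\label{moment thm}
If $1/N\le\eta\le1$ and $|c_n|\le\min(1,\eta|n|)$ for all $n$, then
$$
\sum_{|\mathbf n|\le\delta g}\ \prod_{i=1}^r\frac{|c_{n_i}|}{|n_i|}\cdot
\bigl|\ave{t_{n_1}\cdots t_{n_r}}-G(\mathbf n)\bigr|
\ll\eta^{1/2}(1+V_c)^{(r-1)/2}.
$$
\end{thm}

\begin{proof}
Every character satisfies $|t_n|\le(2g+2)q^{|n|/2}$. So averaging over
$\mathcal G$ in place of the family changes the left side by
$O(g^{2r}q^{\delta g/2}/h)$, which is $O(1/g)$ by \eqref{class number}. We
therefore average over $\mathcal G$.

For a prime $P$ and an integer $k\neq0$, define the weight
$$
w(P,k)=\frac{|c_{k\deg P}|}{|k|\,|P|^{|k|/2}} .
$$
Then $\sum_{P,k}w(P,k)^2=V_c$. Moreover, for each $P$,
\begin{equation}\label{l1}
\sum_kw(P,k)\le\eta\deg P\sum_{k\ne0}|P|^{-|k|/2}\ll\eta .
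\end{equation}

Expand the mean of $t_{n_1}\cdots t_{n_r}$ by \eqref{def t}, and
$G(\mathbf n)$ by \eqref{def sigma}. Both become sums over tuples
$((P_i,k_i))_{i\le r}$ with $k_i\deg P_i=n_i$ of the quantity
$\prod_i(\deg P_i)q^{-|n_i|/2}$. In the first sum a tuple is counted once if
$Z=\sum k_iP_i$ lies in $\Lambda$, and not at all otherwise. In the second
it is counted once for each pairing in which $P_i=P_j$ and $k_i=-k_j$ for
all pairs $\{i,j\}$.

Divide the indices into blocks according to the value of $P_i$, and call a
block \emph{balanced} if its $k_i$ add up to zero. The two multiplicities
agree if $Z\notin\Lambda$, and also if all blocks are balanced of size two.
They always differ by $O(1)$. So it suffices to bound the total weight
$\prod_iw(P_i,k_i)$ of the remaining tuples. We may do this for one
partition into blocks at a time, with the balanced blocks specified.

A balanced block has size $s\geq2$. By Cauchy--Schwarz in two of the
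variables and \eqref{l1} in the others, its total weight is
\begin{equation}\label{balanced}
\sum_P\ \sum_{k_1+\dots+k_s=0}\ \prod_{i=1}^sw(P,k_i)\ll\eta^{s-2}V_c .
\end{equation}
For a block at a given prime $P$ with a given sum $z\neq0$, we claim that
\begin{equation}\label{unbalanced}
\sum_{k_1+\dots+k_s=z}\ \prod_{i=1}^sw(P,k_i)
\ll\min(1,\eta|z|\deg P)\,|P|^{-|z|/2}.
\end{equation}
To see this, assume $z>0$, fix the signs of the $k_i$, and let the negative
ones add up to $-j$, where $j\geq0$. The positive ones then add up to $z+j$.
So $\prod|P|^{-|k_i|/2}=|P|^{-z/2-j}$, and
$$
\prod_i|c_{k_i\deg P}|\le(1+j)\min(1,\eta z\deg P).
$$
By \eqref{harmonic}, the sum of $\prod1/|k_i|$ for given $j$ is $O(1)$.
Summing over $j$ proves \eqref{unbalanced}.

Suppose that $Z=0$. Then all blocks are balanced and one of them has size at
least three, so there are at most $(r-1)/2$ blocks. By \eqref{balanced},
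these tuples have weight $O(\eta(1+V_c)^{(r-1)/2})$.

Suppose that $Z\ne0$. Then $\|Z\|\le\delta g$, and the unbalanced blocks
correspond to the primes in the support of $Z$, in one of $O(1)$ ways. There
are at most $(r-1)/2$ balanced blocks. By \eqref{balanced} and
\eqref{unbalanced}, the tuples with a given $Z$ have weight
$$
\ll\min(1,\eta\|Z\|)\,q^{-\|Z\|/2}(1+V_c)^{(r-1)/2}.
$$
We sum this over $Z$ by Proposition~\ref{short}. Since
$\sum_{\ell\geq1}\min(1,\eta\ell)\ell^{-3/2}\ll\eta^{1/2}$, the theorem
follows.
\end{proof}

The case $\eta=1$ gives the moments of $T_c$.

\begin{cor}\label{moment cor}
If $|c_n|\le1$ for all $n$, and $c_n=0$ for $|n|>\delta g/r$, then
$$
\ave{T_c^r}=\mu_rV_c^{r/2}+O\bigl((1+V_c)^{(r-1)/2}\bigr).
$$
\end{cor}

\section{Correlations of the angles}

\begin{thm}\label{local thm}
Let $\Phi$ be a Schwartz function on $\R^r$, with $\widehat\Phi$ supported
in $\sum|\xi_i|\le\delta/2$. For every admissible family,
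$$
\ave{W_\Phi}=\int_{U(N)}W_\Phi(U)\,dU+O(g^{-1/2}).
$$
\end{thm}

The integral is well known to converge to the right side of \eqref{sine} as
$N\to\infty$, so this proves \eqref{sine}.

\begin{proof}
In Theorem~\ref{moment thm} take $\eta=1/N$, and let $c_n=|n|/N$ for
$|n|\le\delta g$ and $c_n=0$ otherwise. By \eqref{vn},
$$
\sum_{n\le g}|v_n-n|\ll g,\qquad\sum_{n\le g}v_n\ll g^2 .
$$
Hence $V_c\ll1$. If $G_0$ is defined like $G$ with $n$ in place of $v_n$,
these estimates also give
$\sum_{|\mathbf n|\le\delta g}|G(\mathbf n)-G_0(\mathbf n)|\ll g^{r-1}$.

By the theorem of Diaconis and Shahshahani, in the form
\cite[Theorem 2.1]{DE},
$$
\int_{U(N)}\prod_i\tr U^{n_i}\,dU=G_0(\mathbf n)
\qquad\text{for }|\mathbf n|\le N .
$$
The sign in \eqref{explicit} is immaterial, because $G_0=0$ for odd $r$.
Thus for each $s\le r$,
\begin{equation}\label{traces}
N^{-s}\sum_{\substack{\mathbf n\in\Z^s\\|\mathbf n|\le\delta g}}
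\Bigl|\Bigl\langle\prod_i\tr\Theta_\chi^{n_i}\Bigr\rangle
-\int_{U(N)}\prod_i\tr U^{n_i}\,dU\Bigr|\ll g^{-1/2}.
\end{equation}
We have allowed $n_i=0$ here, since such an index multiplies both averages
by $N$.

By Poisson summation,
$$
\sum_{m\in\Z^r}\Phi(N(\theta+m))
=N^{-r}\sum_{\mathbf n\in\Z^r}\widehat\Phi(\mathbf n/N)\,
e(\mathbf n\cdot\theta).
$$
If we identify some of the variables $\theta_i$ so that $s$ of them remain,
we get a trigonometric polynomial with coefficients $O(N^{-s})$, supported
in $|\mathbf n|\le\delta g$. By inclusion and exclusion, $W_\Phi$ is a fixed
linear combination of the sums of these polynomials over all $s$-tuples of
angles, distinct or not. The theorem now follows from \eqref{traces}.
\end{proof}

\section{Counting functions}

\subsection{Approximation by a sum over primes}
Put $M=\lfloor\delta g/2r\rfloor$. For an arc $\I$ of length $0<\beta<1$,
let
$$
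T_\I=\sum_{0<|n|\le M}\widehat{\mathbf 1}_\I(n)\,t_n .
$$

\begin{prop}\label{approx}
We have $\ave{(S_\I+T_\I)^{2r}}\ll1$, uniformly in $\I$.
\end{prop}

\begin{proof}
The Beurling--Selberg polynomials \cite[Chapter 1]{Mont} are real
trigonometric polynomials $I^\pm$ of degree at most $M$ with
$$
I^-\le\mathbf 1_\I\le I^+,\qquad\int_0^1I^\pm=\beta\pm\frac1{M+1}.
$$
Hence the numbers
$c_n^\pm=|n|\bigl(\widehat{I^\pm}(n)-\widehat{\mathbf 1}_\I(n)\bigr)$, for
$0<|n|\le M$, satisfy $|c^\pm_n|\le|n|/(M+1)$. Put $c_n^\pm=0$ for $|n|>M$.
By \eqref{explicit},
$$
\sum_jI^\pm(\theta_{j,\chi})=N\beta\pm\frac N{M+1}-T_\I-T_{c^\pm}.
$$
Since $N_\I$ lies between these two sums,
$$
|S_\I+T_\I|\le\frac N{M+1}+|T_{c^+}|+|T_{c^-}| .
$$
The first term is $O(1)$, and $V_{c^\pm}\ll M^{-2}\sum_{n\le M}v_n\ll1$.
Corollary~\ref{moment cor}, with $2r$ in place of $r$, finishes the proof.
\end{proof}

\subsection{The size of the variance}

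\begin{lem}\label{variance}
Let $0<\beta\le1/2$.

i) We have $\sigma^2=\pi^{-2}\log(2+g\beta)+O(1+g\beta^2)$.

ii) If $g\beta\to\infty$, then $\sigma^2\geq(\pi^{-2}-o(1))\log(g\beta)$.

iii) If $g\beta\to\infty$ and $\#C(\FF_{q^n})\le Aq^n$ for all $n$, with $A$
fixed, then $\sigma^2\sim\pi^{-2}\log(g\beta)$.
\end{lem}

\begin{proof}
Splitting the sum at $n=1/\beta$ and summing by parts, as in
\cite[Proposition 4.1]{FR}, one has
$$
\sum_{n\le y}\frac{\sin^2\pi n\beta}n=\frac12\log(2+y\beta)+O(1).
$$
Together with \eqref{vn} and $|\sin\pi n\beta|\le\pi n\beta$, this gives i).

Now let $n_0=\lceil2\log_2g\rceil$. The error terms in \eqref{vn} with
$n>n_0$ contribute $O(1)$ to $\sigma^2$, so
$$
\sigma^2=\frac1{\pi^2}\log\frac{2+g\beta}{2+n_0\beta}
+\frac2{\pi^2}\sum_{n\le n_0}v_n\frac{\sin^2\pi n\beta}{n^2}+O(1).
$$
We have $\log(2+n_0\beta)=o(\log g\beta)$, because either $n_0\beta\le1$ or
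$g\beta\geq g/n_0$. The remaining sum is nonnegative, which proves ii). In
case iii) we have $v_n\le An$, so that sum is $O(A\log(2+n_0\beta))$.
\end{proof}

Part iii) applies to curves of bounded gonality. In the other direction, the
term $n=1$ alone gives $\sigma^2\geq8\beta^2\#C(\fq)/(\pi^2q)$. For each $q$,
Serre \cite{Serre} constructed curves of unbounded genus with
$\#C(\fq)/g$ bounded away from zero. So the term $g\beta^2$ in i) cannot be
omitted.

\section{Conclusion}

We can now prove the central limit theorems stated in the introduction.

\begin{thm}\label{main thm}
Fix $r\geq1$. For every admissible family of sufficiently large genus and
every arc $\I$,
$$
\ave{S_\I^r}=\mu_r\sigma^r+O\bigl((1+\sigma)^{r-1}\bigr),
$$
where the threshold for the genus and the implied constant depend only on
$r$. In particular, if $\beta\le1/2$ and $g\beta\to\infty$, then
$S_\I/\sigma$ converges in distribution to the standard Gaussian.
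\end{thm}

\begin{proof}
We have $T_\I=T_c$ with $|c_n|=|\sin\pi n\beta|/\pi$ for $0<|n|\le M$. By
\eqref{vn}, $v_n\ll n$ for $n>M$, and therefore $V_c=\sigma^2+O(1)$.
Corollary~\ref{moment cor} gives
$$
\ave{(-T_\I)^r}=\mu_r\sigma^r+O\bigl((1+\sigma)^{r-1}\bigr),\qquad
\ave{T_\I^{2r}}\ll(1+\sigma)^{2r}.
$$
Write $S_\I=-T_\I+(S_\I+T_\I)$ and expand the $r$-th power. By H\"older's
inequality and Proposition~\ref{approx}, each term containing $S_\I+T_\I$
has mean $O((1+\sigma)^{r-1})$. This proves the formula for the moments.
When $g\beta\to\infty$ we have $\sigma\to\infty$ by Lemma~\ref{variance},
and the method of moments yields \eqref{CLT}.
\end{proof}

The family $\X$ is invariant under twisting by $e(\theta\deg)$, which
rotates the angles. This lets us pass from the argument of the L-function to
its modulus. Put
$$
\tau^2=\frac12\sum_{n=1}^g\frac{v_n}{n^2}.
$$
As in Lemma~\ref{variance}, we have $\tau^2\geq(\frac12-o(1))\log g$, with
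asymptotic equality for curves of bounded gonality.

\begin{thm}\label{log thm}
Fix $r\geq1$. For the family $\X$ of any curve of sufficiently large genus,
$$
\ave{\bigl(\log|L(q^{-1/2},\chi)|\bigr)^r}=\mu_r\tau^r+O(\tau^{r-1}).
$$
Hence $\tau^{-1}\log|L(q^{-1/2},\chi)|$ converges in distribution to the
standard Gaussian as $g\to\infty$.
\end{thm}

\begin{proof}
Consider the tail
$$
U_\chi(\alpha)=\sum_j\log\bigl(1-e(\theta_{j,\chi}-\alpha)\bigr)
-\sum_{n=1}^M\frac{t_n}ne(-n\alpha)
=\sum_{n>M}\frac{t_n}ne(-n\alpha).
$$
It lies in $L^{2r}(\R/\Z)$ and has only negative frequencies. Let
$\I=[\alpha,\alpha+\beta]$. If neither endpoint is one of the angles, then
the Fourier series of $\mathbf 1_\I$ and \eqref{explicit} give
$$
\pi(S_\I+T_\I)=\im U_\chi(\alpha+\beta)-\im U_\chi(\alpha).
$$
Integration over $0<\beta<1$ removes the first term on the right. So by
Jensen's inequality and Proposition~\ref{approx},
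$$
\Bigl\langle\int_0^1|\im U_\chi(\alpha)|^{2r}d\alpha\Bigr\rangle\ll1 .
$$
By M.~Riesz's theorem, conjugation is bounded on $L^{2r}(\R/\Z)$, so the
same estimate holds for $\re U_\chi$.

Now $U_\chi(\alpha)=U_{\chi'}(0)$ with $\chi'=\chi\cdot e(-\alpha\deg)$, and
the map $\chi\mapsto\chi'$ preserves the measure on $\X$. Hence
$\ave{|\re U_\chi(0)|^{2r}}\ll1$. Finally,
$$
\log|L(q^{-1/2},\chi)|=T_c(\chi)+\re U_\chi(0),
$$
where $c_n=1/2$ for $0<|n|\le M$ and $c_n=0$ otherwise, so that
$V_c=\tau^2+O(1)$. We finish as in the proof of Theorem~\ref{main thm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMPT} J.~C. Andrade, S.~J. Miller, K. Pratt and M.-T. Trinh,
\emph{Zeros of Dirichlet L-functions over function fields},
arXiv:1404.2435.

\bibitem{BP} E. Bombieri and J. Pila,
\emph{The number of integral points on arcs and ovals},
Duke Math. J. 59 (1989).

\bibitem{BDFLS} A. Bucur, C. David, B. Feigon, M. Lal\'in and K. Sinha,
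\emph{Distribution of zeta zeroes of Artin--Schreier curves},
arXiv:1111.4701.

\bibitem{DE} P. Diaconis and S.~N. Evans,
\emph{Linear functionals of eigenvalues of random matrices},
Trans. Amer. Math. Soc. 353 (2001).

\bibitem{FR} D. Faifman and Z. Rudnick,
\emph{Statistics of the zeros of zeta functions in families of hyperelliptic
curves over a finite field}, Compos. Math. 146 (2010); arXiv:0803.3534.

\bibitem{FFK} A. Forey, J. Fres\'an and E. Kowalski,
\emph{Arithmetic Fourier transforms over finite fields: generic vanishing,
convolution, and equidistribution}, arXiv:2109.11961.

\bibitem{FI} \'E. Fouvry and H. Iwaniec,
\emph{Low-lying zeros of dihedral L-functions}, Duke Math. J. 116 (2003).

\bibitem{HKN} M. van Hoeij, J. Kl\"uners and A. Novocin,
\emph{Generating subfields}, J. Symbolic Comput. 52 (2013).

\bibitem{KS} N.~M. Katz and P. Sarnak,
\emph{Zeroes of zeta functions and symmetry},
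Bull. Amer. Math. Soc. 36 (1999).

\bibitem{KeS} J.~P. Keating and N.~C. Snaith,
\emph{Random matrix theory and L-functions at $s=1/2$},
Comm. Math. Phys. 214 (2000).

\bibitem{KM} K. Khuri-Makdisi,
\emph{Upper bounds for some Brill--Noether loci over a finite field},
arXiv:1609.03349.

\bibitem{LMD} G. Lachaud and M. Martin-Deschamps,
\emph{Nombre de points des jacobiennes sur un corps fini},
Acta Arith. 56 (1990).

\bibitem{Martens} H.~H. Martens,
\emph{On the varieties of special divisors on a curve},
J. Reine Angew. Math. 227 (1967).

\bibitem{MP} S.~J. Miller and R. Peckner,
\emph{Low-lying zeros of number field L-functions}, arXiv:1003.5336.

\bibitem{Mont} H.~L. Montgomery,
\emph{Ten lectures on the interface between analytic number theory and
harmonic analysis}, CBMS 84, Amer. Math. Soc., 1994.

\bibitem{Mumford} D. Mumford, \emph{Prym varieties I},
in Contributions to Analysis, Academic Press, 1974.

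\bibitem{Rosen} M. Rosen, \emph{Number theory in function fields},
Graduate Texts in Mathematics 210, Springer, 2002.

\bibitem{Se1} A. Selberg,
\emph{Contributions to the theory of the Riemann zeta-function},
Arch. Math. Naturvid. 48 (1946).

\bibitem{Se2} A. Selberg,
\emph{Contributions to the theory of Dirichlet's L-functions},
Skr. Norske Vid. Akad. Oslo I (1946), no.~3.

\bibitem{Serre} J.-P. Serre,
\emph{Sur le nombre des points rationnels d'une courbe alg\'ebrique sur un
corps fini}, C. R. Acad. Sci. Paris S\'er. I 296 (1983).

\bibitem{Sil} J.~H. Silverman, \emph{Lower bounds for height functions},
Duke Math. J. 51 (1984).

\bibitem{Smo} R. Smolensky,
\emph{Well-known bound for the VC-dimension made easy},
Comput. Complexity 6 (1997).

\bibitem{Sti} H. Stichtenoth, \emph{Algebraic function fields and codes},
2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

\bibitem{Weil} A. Weil,
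\emph{Sur les courbes alg\'ebriques et les vari\'et\'es qui s'en
d\'eduisent}, Hermann, 1948.

\bibitem{Xiong} M. Xiong,
\emph{Distribution of zeta zeroes for abelian covers of algebraic curves
over a finite field}, arXiv:1301.7124.

\end{thebibliography}

\end{document}
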